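# Global Minimax Estimation of Low-Rank Matrices from Noisy Measurements via Preconditioned Gradient Descent with Weight Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Chiu and Zhang (2024) showed that preconditioned gradient descent with geometrically decaying damping refines a warm start for symmetric matrix sensing down to squared error $O(\sigma^2nr\log n/m)$, where $r$ is the search rank. We show that much more holds if the damping parameter also serves as a weight decay and the two factors are updated in turn. With a small periodic perturbation, the iteration converges linearly from every initial point to the minimax error $O(\sigma^2nr^\star/m)$, where $r^\star$ is the true rank. The ground truth may be rectangular, and the search rank may be any number above a constant multiple of $r^\star$. Restricted isometry is needed only at order $O(r^\star)$, so $O(nr^\star)$ Gaussian measurements suffice. None of these bounds involves the condition number, and the noise variance need not be known. Halving the error bound takes polylogarithmically many gradient evaluations. Near the ground truth it takes a constant number, with no perturbation and for every $r\ge r^\star$.

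## 1 INTRODUCTION

In *low-rank matrix recovery*, an unknown matrix $M^\star\in\mathbb R^{n_1\times n_2}$ of rank $r^\star\ge1$ is observed through
$$y_i=\langle A_i,M^\star\rangle+\varepsilon_i,\qquad i=1,\dots,m.$$
Put $n=n_1+n_2$. Under restricted isometry and Gaussian noise of variance $\sigma^2$, the minimax squared Frobenius error is of order $\sigma^2nr^\star/m$ (Candès and Plan, 2011).

Convex programming attains this error, but it works with full-size matrices. On large problems one instead picks a search rank $r\ge r^\star$ and takes gradient steps on
$$f(U,V)=\frac1{2m}\sum_{i=1}^m\big(y_i-\langle A_i,UV^T\rangle\big)^2,\qquad U\in\mathbb R^{n_1\times r},\ V\in\mathbb R^{n_2\times r}.$$
Three difficulties come with this choice. The loss is non-convex, so the initial point matters. Progress is slow when $\kappa=\sigma_1(M^\star)/\sigma_{r^\star}(M^\star)$ is large. Finally, $r^\star$ is unknown, and surplus columns both slow the iteration and fit the noise.

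### 1.1 What preconditioning achieves

Multiplying the gradients by $(V^TV+\eta I)^{-1}$ and $(U^TU+\eta I)^{-1}$ removes $\kappa$ from the local convergence rate (Tong et al., 2021; Zhang, Fattahi and Zhang, 2021). For noisy data, Zhang, Chiu and Zhang (2024) proposed letting $\eta$ decay geometrically. Their main theorem assumes a positive semidefinite $M^\star$, a warm start, and the restricted isometry property (RIP) of order $2r$. It gives linear convergence to squared error $O(\sigma^2nr\log n/m)$, with a contraction factor that worsens as $r-r^\star$ grows.

This error is near-minimax only when $r=O(r^\star)$. Those authors ask whether that restriction is necessary in the warm-start setting, and they also leave the non-symmetric case open.

### 1.2 Our contribution: Can the warm start and the dependence on the search rank be removed?

Both can be removed. We study the following *sweep*, made of two *half-steps* with step-size $\alpha=1/8$:
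$$
\begin{aligned}
U_{\rm new}&=U-\big(\alpha\nabla_Uf(U,V)+\eta U\big)(V^TV+\eta I)^{-1},\\
V_{\rm new}&=V-\big(\alpha\nabla_Vf(U_{\rm new},V)+\eta V\big)(U_{\rm new}^TU_{\rm new}+\eta I)^{-1}.
\end{aligned}\tag{1}
$$
A single geometrically decaying parameter $\eta$ is both the damping and the weight decay.

Some change to the earlier iteration is unavoidable. When all entries are observed, the best rank-$r$ approximation of the data is a fixed point of any unpenalized gradient iteration, and it retains $r-r^\star$ directions of noise. See also McRae and Zhang (2026, Example 1).

Theorem 2.1 shows that (1), with periodic rebalancing and perturbation, converges linearly from any initial point. Theorem 2.2 shows that near $M^\star$ no perturbation is needed and the rate depends only on the RIP constant. Corollary 2.3 turns both into minimax guarantees without knowledge of $\sigma$. The table compares guarantees for preconditioned factored methods under Gaussian measurements, omitting constants.

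| | Initial point | Measurements | Squared error |
|---|---|---|---|
| Zhang, Chiu and Zhang (2024) | warm | $nr$ | $\sigma^2nr\log n/m$ |
| Liu et al. (2025) | spectral | $nr^2\kappa^2$ | $\sigma^2nr\log n/m$ |
| Xu et al. (2025) | small random | $n(r^\star)^2\,\mathrm{poly}(\kappa)$ | $\kappa^4\sigma^2nr^\star/m$ |
| Li and Huang (2026), $r=r^\star$ | spectral | $nr^\star\kappa^2$ | noiseless only |
| **This paper**, $r\ge Cr^\star$ | **arbitrary** | $nr^\star$ | $\sigma^2nr^\star/m$ |

To our knowledge, this is the first global linear convergence theorem for a factored gradient method in which both the sample size and the error are optimal, uniformly in the condition number and the amount of over-parameterization.

### 1.3 Limitations

The global theorem spends $O(\log^7n)$ gradient evaluations per halving of the error bound. We have not optimized this exponent, and the resulting count does not improve on that of Xu et al. (2025) where their theorem applies.

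The global theorem also needs $r\ge Cr^\star$. Given any upper bound on $r^\star$, this is met by padding the factors with zero columns.

The constants are large, and the perturbation has size $\exp(-\Theta(\log^2n))$, so we assume exact arithmetic. The results concern iteration (1), not the simultaneous unpenalized iteration. We report no experiments.

### 1.4 Related Work

**Preconditioning and alternating updates.** At fixed $\eta$, sweep (1) is the matrix sensing form of softImpute-ALS, for which Hastie et al. (2015) proved a sublinear rate to stationarity. Liu et al. (2025) showed that alternation permits large preconditioned steps in noisy over-parameterized sensing. Sample sizes linear in the rank were obtained from spectral initialization by Stöger and Zhu (2025) and Li and Huang (2026), for known rank and with a factor $\kappa^2$.

**Small random initialization.** Stöger and Soltanolkotabi (2021) showed that gradient descent started near zero first behaves like the power method. Ding et al. (2022) and Xu et al. (2025) obtained errors that scale with $r^\star$ by this route. Their bounds contain powers of $\kappa$, need a sample size quadratic in $r^\star$, and hold at a suitable stopping time.

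**Landscapes and saddle points.** McRae and Zhang (2026) proved optimal error bounds for second-order critical points of the weight-decayed loss under RIP of order $r+r^\star$. They also showed that RIP of lower order allows spurious local minima. Thus Theorem 2.1 holds under hypotheses that do not guarantee a benign landscape. Escaping saddles by perturbation, and the principle that iterates either make progress or stay localized, come from Jin et al. (2017, 2018). Zhang, Fattahi and Zhang (2023) combined perturbation with preconditioning, with a sublinear global phase.

**Full-matrix methods.** Global linear convergence and statistical guarantees are known for methods that threshold the singular values of an $n_1\times n_2$ matrix at each step (Jain et al., 2010; Agarwal et al., 2012). Eghbali and Fazel (2017) analyze such a method with a geometrically decreasing penalty. Our contribution is a guarantee of this kind for gradient steps on the factors. Our rule for ending the decay follows the scaled Lasso of Sun and Zhang (2012).

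**Notations.** The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. Singular values $\sigma_i(\cdot)$ are in decreasing order and are zero beyond the rank. We put $\|Y\|_{(i)}=(\sum_{p\le i}\sigma_p(Y)^2)^{1/2}$. The symbol $\lesssim$ hides a constant depending only on the RIP constant $\delta$.

## 2 MAIN RESULTS

Define the measurement operator and the noise level by
$$\mathcal A(M)=m^{-1/2}\big(\langle A_i,M\rangle\big)_{i=1}^m,\qquad \nu=\Big\|\frac1m\sum_{i=1}^m\varepsilon_iA_i\Big\|.$$

**Definition 2.1 (Restricted isometry).** For $0\le\delta<1$, we say that $\mathcal A$ has RIP$(k,\delta)$ if
$$(1-\delta)\|M\|_F^2\le\|\mathcal A(M)\|^2\le(1+\delta)\|M\|_F^2\quad\text{whenever }\operatorname{rank}M\le k.$$

To *balance* $(U,V)$ is to replace it by the factors of $M=UV^T$ given by the SVD, padded with zero columns if necessary, so that
$$U^TU=V^TV=\Sigma:=\operatorname{diag}(\sigma_1(M),\dots,\sigma_r(M)).$$
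This takes two thin QR factorizations and one small SVD. Its cost $O(nr^2+r^3)$ is of the same order as that of preconditioning.

Fix an integer $\ell\ge\log(n+r)$, and put $L=400\ell^2$ and $\xi=e^{-100\ell^2}$. An *epoch* at level $\eta$ has three steps.

1. Balance $(U,V)$.
2. Replace $V$ by $V+\xi\eta\,\Omega(\Sigma+\eta I)^{-1/2}$, where $\Omega$ has fresh independent entries uniform on $[-1,1]$.
3. Perform $L/2$ sweeps (1).

A *short epoch* consists of balancing and a single sweep.

Epoch $j=0,1,\dots$ runs at level $\eta_j>0$ and starts from the estimate $M^{(j)}$, whose error is $E^{(j)}=M^{(j)}-M^\star$. The levels form a *$\beta$-schedule* if $\beta\eta_j\le\eta_{j+1}\le\eta_j$. Each level may depend on everything computed before it. We measure the initial error by
$$r_0=r^\star+\frac{\|E^{(0)}\|_F^2}{\eta_0^2}+\frac{\|E^{(0)}\|_*}{\eta_0}.$$

**Theorem 2.1 (Global convergence).** *For every $\delta\in[0,1)$ there are $C\ge1$ and $c\in(0,1/2]$ with the following property. Let $\mathcal A$ have RIP$(k,\delta)$, and let $\min\{k,r\}\ge Cr^\star$. Take any initial factors, and take $\eta_0$ large enough that $r_0\le3r^\star$. Run epochs along a $\beta$-schedule with $1-c\ell^{-5}\le\beta<1$. Then, for every noise vector and every $J$, with probability at least $1-Je^{-\ell}$ over the perturbations,*
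$$\|E^{(j)}\|_F^2+\|\mathcal A(E^{(j)})\|^2+\eta_j\|E^{(j)}\|_*\lesssim r^\star\eta_j^2$$
*for all $j\le J$ such that $\eta_j\ge\nu$.*

Any $\eta_0\ge\|E^{(0)}\|_*$ is large enough. From $M^{(0)}=0$, so is any $\eta_0\ge\|M^\star\|$. Overestimating $\eta_0$ costs only logarithmically many extra halvings.

**Theorem 2.2 (Local convergence at a constant rate).** *For every $\delta\in[0,1)$ there are $C\ge1$, $\rho>0$ and $c\in(0,1/2]$ with the following property. Let $r\ge r^\star$, let $\mathcal A$ have RIP$(k,\delta)$ with $k\ge\min\{r+r^\star,Cr_0\}$, and suppose that*
$$r_0\eta_0^2\le\rho^2\sigma_{r^\star}(M^\star)^2.$$
*Run short epochs along a $\beta$-schedule with $1-c\le\beta<1$. Then, whenever $\eta_j\ge\nu$,*
$$\|E^{(j)}\|_F^2+\|\mathcal A(E^{(j)})\|^2\lesssim(r^\star+\beta^{2j}r_0)\,\eta_j^2.$$

It remains to stop the decay near the noise level. Let $\hat\sigma_j=\sqrt{2f}$, evaluated at $M^{(j)}$, and set
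$$\eta_{j+1}=\begin{cases}\beta\eta_j&\text{if }\eta_j>64\,\hat\sigma_j\sqrt{n/m},\\ \eta_j&\text{otherwise.}\end{cases}\tag{2}$$

**Corollary 2.3 (Minimax error with unknown variance).** *In the setting of either theorem, let the $\varepsilon_i$ be independent $\mathcal N(0,\sigma^2)$ variables, independent of the $A_i$. Use schedule (2) with $\eta_0\ge8\sigma\sqrt{n/m}$. Assume that $m\ge C'nr_0$, where $C'$ depends only on $\delta$. Then, with probability at least $1-e^{-n}-2e^{-m/4}-Je^{-\ell}$,*
$$\|M^{(j)}-M^\star\|_F^2\lesssim\max\Big\{\beta^{2j}r_0\eta_0^2,\ \frac{\sigma^2nr^\star}{m}\Big\}\qquad\text{for all }j\le J.$$
*For short epochs, the term $Je^{-\ell}$ is absent and the bound holds for all $j$.*

We make four observations.

First, measurement matrices with independent standard Gaussian entries have RIP$(k,1/2)$ with high probability once $m$ is a large constant times $nk$ (Candès and Plan, 2011). So in the global setting $m=O(nr^\star)$ suffices. With $\beta=1-c\ell^{-5}$, the minimax error is reached after $O\big(\ell^7\log(\eta_0/(\sigma\sqrt{n/m}))\big)$ gradient evaluations. No lower bound on $\sigma_{r^\star}(M^\star)$ is assumed.

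Second, Theorem 2.2 covers the earlier warm-start regime. Suppose RIP holds at order $2r$, and take $\eta_0=\max\{\|E^{(0)}\|_F/\sqrt r,\,8\sigma\sqrt{n/m}\}$, so that $r_0\le4r$. The theorem applies once $\|E^{(0)}\|_F^2$ and $\sigma^2nr/m$ are small multiples of $\sigma_{r^\star}(M^\star)^2$. The factor $r\log n$ in the earlier error then becomes $r^\star$, and the rate no longer depends on $r$.

Third, the two theorems can be chained, after enlarging $C$ in Theorem 2.1. Once $\sqrt{r^\star}\eta_j$ is a small multiple of $\sigma_{r^\star}(M^\star)$, the current iterate meets the hypotheses of Theorem 2.2 with $r_0\lesssim r^\star$. A user who knows that this level has been reached may switch to short epochs.

Fourth, if the $A_i$ are symmetric, RIP can hold only over symmetric matrices. Suppose it holds there at order $2k$, and add $\frac12\|(M-M^T)/2\|_F^2$ to $f$, where $M=UV^T$. This appends noiseless measurements and leaves $\nu$ unchanged. The enlarged operator has RIP$(k,\delta)$, because the symmetric part of a rank-$k$ matrix has rank at most $2k$. All three results then apply.

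## 3 KEY IDEA and PROOF SKETCH

Analyses of small initialization follow each singular direction of $M^\star$ as it grows. This requires the measurement distortion to be small in spectral norm. RIP with constant $\delta$ gives only Frobenius-type control, under which any single direction could be wiped out. Ruling this out is what forces $\delta$ to be of order $(r^\star)^{-1/2}$ and makes the sample size quadratic in $r^\star$. We allow some directions to be wiped out, and we count them.

### 3.1 Key Innovations

Let $G$ be the gradient of $\alpha f$ with respect to $M=UV^T$. Because the damping equals the weight decay, the first line of (1) rearranges to
$$\eta\,U_{\rm new}=(M-M_{\rm new}-G)\,V,\qquad M_{\rm new}=U_{\rm new}V^T.\tag{3}$$
So the factors follow a power iteration with a time-varying matrix. The identity is exact and holds for factors of any size.

If an epoch makes little progress, this matrix changes little from one half-step to the next, apart from a few directions. We discard those directions by imposing linear constraints on the starting vector. On the remaining subspace, the growth ratio of the power iteration is almost non-decreasing.

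We use this monotonicity twice. Read backwards in time, it shows that many columns decay exponentially and become free. Read forwards, it shows that perturbed free columns would grow without bound if the gradient were large.

### 3.2 Proof Sketch

We track a potential $\Psi$, which is the weight-decayed loss plus a suitable constant. It dominates the squared error, and it bounds the effective rank of the factors by $7\Psi/\eta^2$. While $\Psi\lesssim r^\star\eta^2$, RIP of order $O(r^\star)$ therefore suffices for every half-step to decrease $\Psi$, whatever the search rank.

Near $M^\star$, a gradient dominance inequality holds up to an additive term $r^\star\eta^2$. This gives Theorem 2.2.

For Theorem 2.1, call an epoch *quiet* if its half-steps are short. An epoch that is not quiet lowers $\Psi$ enough to pay for two reductions of $\eta$. A quiet epoch frees $r^\star$ columns. A second quiet epoch then certifies that the gradient is small, and hence that $\Psi$ is already below a fixed multiple of $r^\star\eta^2$. In every case $\Psi/(r^\star\eta^2)$ stays bounded.

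## A Proof of Main Results

### A.1 Preliminaries

Put $\mathcal B=\sqrt\alpha\,\mathcal A$, $a=\alpha(1-\delta)$ and $W=\frac\alpha m\sum_i\varepsilon_iA_i$. For $M=UV^T$, write
$$E=M-M^\star,\qquad G=\mathcal B^*\mathcal B E-W.$$
Then $\alpha\nabla_Uf=GV$ and $\alpha\nabla_Vf=G^TU$. If $\eta\ge\nu$, then $\|W\|\le\eta/8$.

We assume throughout that $k\ge\min\{r+r^\star,512r^\star/a\}$, which both theorems ensure when $C$ is large. In particular $k\ge2r^\star$.

RIP gives $\sqrt a\|X\|_F\le\|\mathcal BX\|\le\frac12\|X\|_F$ when $\operatorname{rank}X\le k$. For arbitrary $X$ and $v$, and for $i\le k$, it has the standard consequences
$$\|\mathcal BX\|\le\frac12\Big(\|X\|_F+\frac{\|X\|_*}{\sqrt k}\Big),\qquad \sqrt a\|X\|_F\le\|\mathcal BX\|+\frac{\|X\|_*}{\sqrt k},\qquad \|\mathcal B^*v\|_{(i)}\le\frac12\|v\|.\tag{4}$$
For the first two, split the SVD of $X$ into consecutive blocks of $k$ terms. The Frobenius norms of all blocks after the first sum to at most $\|X\|_*/\sqrt k$. The third holds because $\|Y\|_{(i)}$ is the maximum of $\langle Y,X\rangle$ over $\operatorname{rank}X\le i$ and $\|X\|_F\le1$.

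A half-step in $U$ has the form $U\mapsto U+D$, where
$$DP=-(GV+\eta U),\qquad P=V^TV+\eta I.\tag{5}$$
Its *length* is $s=\|DP^{1/2}\|_F$, so that $s^2=\|DV^T\|_F^2+\eta\|D\|_F^2$. Half-steps in $V$ are the same after transposition.

The potential is
$$\Psi=\Psi_\eta(U,V)=\tfrac12\|\mathcal BE\|^2-\langle W,E\rangle+\eta\big(\tfrac12\|U\|_F^2+\tfrac12\|V\|_F^2-\|M^\star\|_*\big)+c_0r^\star\eta^2,$$
where $c_0=1+8/a$. The imbalance $b=\frac12\|U\|_F^2+\frac12\|V\|_F^2-\|M\|_*$ is nonnegative and vanishes at balanced pairs. Hence balancing never increases $\Psi$.

Call $(U,V,\eta)$ *admissible* if $\eta\ge\nu$ and $k\ge\min\{r+r^\star,7\Psi/\eta^2\}$.

### A.2 Auxiliary Results

**Lemma A.1 (What the potential controls).** *If $\eta\ge\nu$, then*
$$\tfrac14\|\mathcal BE\|^2+\tfrac34\eta\|E\|_*+\eta b+r^\star\eta^2\ \le\ \Psi\ \le\ \tfrac12\|\mathcal BE\|^2+\tfrac98\eta\|E\|_*+\eta b+c_0r^\star\eta^2,\tag{6}$$
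$$\sum_{i>r^\star}\big(\sigma_i(U)^2+\sigma_i(V)^2\big)\le6\Psi/\eta,\qquad \|G\|_{(r^\star)}\le2\sqrt\Psi,\tag{7}$$
$$\Psi_{\eta'}/\eta'^2\le\beta^{-4}\,\Psi_\eta/\eta^2\qquad\text{for }\beta\eta\le\eta'\le\eta.\tag{8}$$
*At an admissible point, also $\|E\|_F\le3\sqrt{\Psi/a}$.*

*Proof.* The upper bound in (6) follows from the triangle inequality and $\|W\|\le\eta/8$.

For the lower bound we use the decomposition of Recht et al. (2010). Let $M^\star=Q_1\Sigma^\star Q_2^T$ be a compact SVD, and let $\Pi_i=I-Q_iQ_i^T$. The matrix $E'=E-\Pi_1E\Pi_2$ has rank at most $2r^\star$, and $\|E'\|_F\le\|E\|_F$. Also $\|M^\star+\Pi_1E\Pi_2\|_*=\|M^\star\|_*+\|\Pi_1E\Pi_2\|_*$. Therefore
$$\|M\|_*-\|M^\star\|_*\ge\|E\|_*-2\|E'\|_*\ge\|E\|_*-\sqrt{8r^\star}\|E\|_F\ge\tfrac78\|E\|_*-\sqrt{8r^\star/a}\,\|\mathcal BE\|.$$
The last step uses RIP directly if $k\ge r+r^\star$, and uses (4) if $k\ge512r^\star/a$. Now (6) follows from $|\langle W,E\rangle|\le\eta\|E\|_*/8$ and
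$$\eta\sqrt{8r^\star/a}\,\|\mathcal BE\|\le\tfrac14\|\mathcal BE\|^2+8r^\star\eta^2/a.$$

Next, we have
$$\tfrac12\|Q_1^TU\|_F^2+\tfrac12\|Q_2^TV\|_F^2\ge\operatorname{tr}(Q_1^TMQ_2)\ge\|M^\star\|_*-\|E\|_*,$$
while $\frac12\|U\|_F^2+\frac12\|V\|_F^2\le\|M^\star\|_*+\|E\|_*+b$. Subtracting gives
$$\|\Pi_1U\|_F^2+\|\Pi_2V\|_F^2\le4\|E\|_*+2b\le6\Psi/\eta.$$
The first part of (7) follows by the Eckart–Young theorem. The second follows from (6) and $\|G\|_{(r^\star)}\le\frac12\|\mathcal BE\|+\sqrt{r^\star}\eta/8$.

For (8), note that
$$\Psi_{\eta'}-\Psi_\eta\le(\eta-\eta')\|E\|_*\le2(1-\beta)\Psi_\eta\le(\beta^{-2}-1)\Psi_\eta.$$

Finally, if $k\ge7\Psi/\eta^2$, then (4) and (6) give $\sqrt a\|E\|_F\le2\sqrt\Psi+4\Psi/(3\eta\sqrt k)\le3\sqrt\Psi$. If $k\ge r+r^\star$, use RIP directly. ∎

In both theorems $k\ge\min\{r+r^\star,r_0\}$, so RIP or (4) gives $\|\mathcal BE^{(0)}\|\le\sqrt{r_0}\,\eta_0$. We may assume $\eta_0\ge\nu$, since otherwise there is nothing to prove. By (6), the balanced initial point satisfies
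$$\Psi_{\eta_0}\lesssim r_0\eta_0^2.\tag{9}$$

**Lemma A.2 (Descent).** *At an admissible point, every $H\in\mathbb R^{n_1\times r}$ satisfies*
$$\|\mathcal B(HV^T)\|\le\tfrac12\big(\|HV^T\|_F+\|HP^{1/2}\|_F\big)\le\|HP^{1/2}\|_F.\tag{10}$$
*A half-step of length $s$ decreases $\Psi$ by at least $s^2/4$. Consequently, successive half-steps stay admissible, and their squared lengths sum to at most $4\Psi$.*

*Proof.* By (6) and (7),
$$\|VP^{-1/2}\|_F^2=\sum_i\frac{\sigma_i(V)^2}{\sigma_i(V)^2+\eta}\le\min\{r,\ r^\star+6\Psi/\eta^2\}\le k.$$
Hence $\|HV^T\|_*\le\|HP^{1/2}\|_F\|VP^{-1/2}\|_F\le\sqrt k\,\|HP^{1/2}\|_F$, and (4) gives (10).

Since $\Psi$ is quadratic in $U$, (5) and (10) show that it changes by
$$-s^2+\tfrac12\|\mathcal B(DV^T)\|^2+\tfrac\eta2\|D\|_F^2\le-s^2+\tfrac14\big(\|DV^T\|_F^2+s^2\big)+\tfrac\eta2\|D\|_F^2\le-\tfrac14s^2.$$
The last assertion follows because $\Psi\ge0$. ∎

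**Lemma A.3 (Error bound).** *At a balanced admissible point, let $s$ be the length of the half-step in $U$. Let $M_\le$ be the product of the first $r^\star$ columns of the two factors, and put $F=M_\le-M^\star$. Then $\|F\|_F\lesssim\sqrt\Psi$, and*
$$\Psi\lesssim|\langle G,F\rangle|+(s+\sqrt{r^\star}\eta)\sqrt\Psi,\tag{11}$$
$$\sqrt\Psi\lesssim\|G\|_{(r^\star)}+s+\sqrt{r^\star}\eta.\tag{12}$$

*Proof.* Put $M_>=M-M_\le$. Since $M_\le$ is a best rank-$r^\star$ approximation of $M$, we have $\|M_>\|_F\le\|E\|_F$ and $\|M_>\|_*\le\|E\|_*$. Thus $\|F\|_F\le2\|E\|_F\lesssim\sqrt\Psi$.

Let $U_>$ be $U$ with its first $r^\star$ columns set to zero. Pairing (5) with $U_>$ gives
$$\langle G,M_>\rangle+\eta\|M_>\|_*=-\langle DP,U_>\rangle\le s\big(\|M_>\|_F^2+\eta\|M_>\|_*\big)^{1/2}\lesssim s\sqrt\Psi.$$
Since $E=F+M_>$ and $\operatorname{rank}F\le2r^\star$,
$$\|\mathcal BE\|^2+\tfrac78\eta\|E\|_*\le\langle G,E\rangle+\eta\|E\|_*\le\langle G,F\rangle+\eta\sqrt{2r^\star}\|F\|_F+\langle G,M_>\rangle+\eta\|M_>\|_*.$$
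Combine these two displays with the upper bound in (6), using $b=0$ and $r^\star\eta^2\le\sqrt{r^\star}\eta\sqrt\Psi$. This proves (11). Then (12) follows from $|\langle G,F\rangle|\le\sqrt2\|G\|_{(r^\star)}\|F\|_F$. ∎

### A.3 Linear Convergence near the Ground Truth

Write $\sigma_\star=\sigma_{r^\star}(M^\star)$.

**Lemma A.4 (Gradient dominance).** *There are $\rho_0>0$ and $C_1\ge1$, depending only on $\delta$, with the following property. At a balanced admissible point with $\Psi\le\rho_0^2\sigma_\star^2$, the lengths $s,s'$ of the two half-steps of a sweep satisfy*
$$\Psi\le C_1(s^2+s'^2+r^\star\eta^2).$$

*Proof.* Let $\tau=\sigma_{r^\star}(M)$. For small $\rho_0$, Lemmas A.1 and A.2 give $\tau\ge\sigma_\star/2$ and $\max\{\eta,s,\|G\|\}\le2\sqrt\Psi\le\tau$.

Write $M_\le=Q_U\Sigma_1Q_V^T$. Let $Y\in\mathbb R^{r\times r^\star}$ be $\Sigma_1^{-1/2}$ followed by zero rows, so that $UY=Q_U$ and $VY=Q_V$. We have $\|P^{1/2}Y\|^2=1+\eta/\tau\le2$. Multiplying (5) by $Y$ therefore gives
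$$\|GQ_V\|_F\le\sqrt2\,s+\sqrt{r^\star}\eta.$$

Let $U'=U+D$, and use primes for the second half-step, so that $G'^TU'=-D'P'-\eta V$. We have $\|DY\|_F\le s\|P^{-1/2}Y\|\le s/\tau\le1$. It follows that $\|U'Y\|\le2$ and $\|P'^{1/2}Y\|^2\le5$. By (4) and (10), $\|G'-G\|_{(r^\star)}\le s/2$. The identity
$$G^TQ_U=G'^TU'Y-(G'-G)^TU'Y-G^TDY$$
now yields
$$\|G^TQ_U\|_F\le\sqrt5\,s'+\sqrt{r^\star}\eta+2s.$$

Put $\Pi_U=I-Q_UQ_U^T$ and $\Pi_V=I-Q_VQ_V^T$, and split
$$F=Q_UQ_U^TF+\Pi_UFQ_VQ_V^T+\Pi_UF\Pi_V.$$
Since $\Pi_UF=-\Pi_UM^\star$ and $F\Pi_V=-M^\star\Pi_V$, the last term equals $-\Pi_UF(M^\star)^\dagger F\Pi_V$. It has rank at most $r^\star$ and Frobenius norm at most $\|F\|_F^2/\sigma_\star\lesssim\rho_0\sqrt\Psi$. Using (7) for this term and the two bounds above for the others,
$$|\langle G,F\rangle|\lesssim(s+s'+\sqrt{r^\star}\eta)\sqrt\Psi+\rho_0\Psi.$$
Insert this into (11), and take $\rho_0$ small enough to absorb the last term. ∎

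From now on, $\psi_j$ denotes the value of $\Psi_{\eta_j}/(r^\star\eta_j^2)$ at the balanced factors of $M^{(j)}$.

**Proof of Theorem 2.2.** Let $\mu=1/(4C_1)$, and choose $c$ so that $\beta^4\ge1-\mu/2$. Whenever Lemma A.4 applies at epoch $j$, Lemma A.2 and (8) give
$$\psi_{j+1}\le\beta^{-4}\big((1-\mu)\psi_j+\tfrac14\big)\le(1-\mu/2)\psi_j+\tfrac12.$$
If it applies at all epochs before $j$, then (9) gives
$$r^\star\psi_j\le(1-\mu/2)^jr^\star\psi_0+r^\star/\mu\lesssim\beta^{2j}r_0+r^\star\le2r_0.$$
Thus $\Psi_{\eta_j}/\eta_j^2\lesssim r_0$ and $\Psi_{\eta_j}\lesssim r_0\eta_0^2\le\rho^2\sigma_\star^2$, with constants independent of $j$. For $C$ large and $\rho$ small, Lemma A.4 therefore applies at epoch $j$ too, provided $\eta_j\ge\nu$. By induction the displayed bound holds for all such $j$. Lemma A.1 converts it into the claimed estimate. ∎

## B Proof of Theorem 2.1

Put
$$N=e^\ell\ge n+r,\qquad h=18\ell,\qquad\theta=\frac1{256L^2\ell}.$$
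Let $K$ be a positive integer depending only on $\delta$, to be fixed in Section B.4. Take $C=\max\{1155K,512/a\}$. Then $N\ge1155$, and the choices of $L$ and $\xi$ give
$$N^3\xi\le\theta/16,\qquad N^{5h+3}\xi\le N^{-7},\qquad2^{1-2L}N\le\xi^2/2,\qquad2^{L-h}\xi>N^7.\tag{13}$$

Sections B.1–B.3 study one epoch, conditionally on the past. We assume that its level satisfies $\eta\ge\nu$ and that its balanced starting pair $(U^\circ,V^\circ)$ has $\Psi\le Kr^\star\eta^2$. Dividing $M^\star$ and $y$ by $\eta$, and the factors by $\sqrt\eta$, we may **assume that $\eta=1$**.

### B.1 The Perturbed and Unperturbed Runs

Let $P^\circ=\Sigma+I$, and write $|H|=\|H(P^\circ)^{1/2}\|_F\ge\|H\|_F$. The perturbation $H=\xi\Omega(P^\circ)^{-1/2}$ has $|H|\le\xi\sqrt{nr}\le\xi N/2$. By (7), (10) and (13), it changes $\Psi$ by
$$\langle G^TU^\circ+V^\circ,H\rangle+\tfrac12\|\mathcal B(U^\circ H^T)\|^2+\tfrac12\|H\|_F^2\le\sqrt r(\|G\|+1)|H|+|H|^2\le N^3\xi\le\frac\theta{16}.\tag{14}$$
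So the whole epoch is admissible, with $\Psi\le2Kr^\star\le N/500$.

Let $X_{-1}=U^\circ$ and $X_0=V^\circ+H$. For $t=0,\dots,L-1$, let $X_{t+1}$ be the factor produced by half-step $t$, and let $s_t$ be its length. Let $M_t$ and $G_t$ be the product and the gradient after $t$ half-steps. Define
$$R_t=\begin{cases}M_t-M_{t+1}-G_t&t\text{ even},\\(M_t-M_{t+1}-G_t)^T&t\text{ odd}.\end{cases}$$
Identity (3), which is a rearrangement of (5), becomes
$$X_{t+1}=R_tX_t.\tag{15}$$

Put $T=R_{h-1}\cdots R_0$. A bar marks the corresponding quantity for the run with $\Omega=0$. Barred quantities are deterministic given the past. In both runs, $s_t\le2\sqrt{N/500}$ and $\|G_t\|\le2\sqrt{N/500}$, so $\|R_t\|\le N$.

**Lemma B.1 (Stability).** *We have $\|T-\bar T\|\le N^{-7}$, $\|R_0-\bar R_0\|_F\le1$ and $\bar s_0\le2s_0+1$.*

*Proof.* In either run, $\sum_{t<h}s_t\le\sqrt{4hN/500}\le N$. Hence, up to time $h$, every factor $X$ is within distance $2N$ of $U^\circ$ or $V^\circ$. For $P=X^TX+I$, the number $\|P^{1/2}v\|$ is the norm of the stacked vector $(Xv,v)$. The triangle inequality therefore gives
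$$(3N)^{-2}P^\circ\preceq P\preceq(3N)^2P^\circ.\tag{16}$$

Let $e_t=|X_{t-1}-\bar X_{t-1}|+|X_t-\bar X_t|$. By (4), $\mathcal B^*\mathcal B$ has operator norm at most $N$. So for $t\le h$,
$$\|M_t-\bar M_t\|_F\le3Ne_t,\qquad\|G_t-\bar G_t\|_F\le3N^2e_t.$$

Consider a half-step $t<h$, say in $U$, and write $\Delta=V-\bar V$. Subtracting the two instances of (5) gives
$$(D-\bar D)P=-(G-\bar G)V-\bar G\Delta-(U-\bar U)-\bar D(\Delta^TV+\bar V^T\Delta).$$
Multiply on the right by $P^{-1/2}$. Both $\|VP^{-1/2}\|$ and $\|P^{-1/2}\|$ are at most $1$, and both $\|\bar D\|_F$ and $\|\bar D\bar V^T\|_F$ are at most $\bar s_t$. Hence
$$\|(D-\bar D)P^{1/2}\|_F\le\big(3N^2+\|\bar G\|+1+2\bar s_t\big)e_t\le5N^2e_t.$$
By (16), $|D-\bar D|\le15N^3e_t$, and so $e_{t+1}\le N^4e_t$.

Since $e_0\le N\xi$, we get $e_t\le N^{4t+1}\xi$ for $t\le h$. It follows that $\|R_t-\bar R_t\|_F\le N^{4h+3}\xi\le1$ for $t<h$. Telescoping the product gives
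$$\|T-\bar T\|\le hN^{h-1}N^{4h+3}\xi\le N^{5h+3}\xi\le N^{-7}.$$

At $t=0$, the bound $\|X_0-V^\circ\|\le1$ gives $P^\circ\preceq4P$. Hence $\bar s_0=|\bar D|\le|D|+15N^4\xi\le2s_0+1$. ∎

### B.2 A Quiet Epoch Frees Columns

Call the epoch *quiet* if $\sum_{t<L}s_t^2\le\theta r^\star$. For $z_0\in\mathbb R^{n_2}$, define $z_{t+1}=R_tz_t$ and $q_t=\|z_{t+1}\|/\|z_t\|$, with $q_t=0$ if $z_t=0$.

**Lemma B.2 (Growth ratios are almost monotone).** *Suppose the epoch is quiet, and let $1\le d\le r^\star$. There is a subspace $\mathcal V_d\subseteq\mathbb R^{n_2}$ of codimension less than $d/2$ such that every $z_0\in\mathcal V_d$ satisfies*
$$q_{t'}\ge q_t-\frac14\sqrt{\frac{r^\star}{d\ell}}\qquad\text{for }0\le t\le t'<L.$$

*Proof.* For $t\le L-2$, the matrix $R_t-R_{t+1}^T$ equals, up to transposition,
$$(M_{t+2}-M_{t+1})-(M_{t+1}-M_t)+\mathcal B^*\mathcal B(M_{t+1}-M_t).$$
Let $i=\lceil d/(2L)\rceil$. By (4), (10) and the inequality $\sigma_i(Y)\le\|Y\|_{(i)}/\sqrt i$,
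$$\sigma_i(R_t-R_{t+1}^T)\le\tau_t:=\frac{\frac32s_t+s_{t+1}}{\sqrt i}.$$

Define $\mathcal V_d$ by requiring, for each $t\le L-2$, that $z_t$ be orthogonal to the top $i-1$ right singular vectors of $R_t-R_{t+1}^T$. For the realized matrices $R_t$, these are at most $L(i-1)<d/2$ linear conditions on $z_0$. They imply
$$\|z_{t+1}\|^2=\langle z_t,R_{t+1}z_{t+1}\rangle+\langle(R_t-R_{t+1}^T)z_t,z_{t+1}\rangle\le\|z_t\|\|z_{t+2}\|+\tau_t\|z_t\|\|z_{t+1}\|.$$
Thus $q_t\le q_{t+1}+\tau_t$. This also holds when $z_{t+1}=0$, since then $q_t=0$. Finally, by Cauchy–Schwarz,
$$\sum_t\tau_t\le\frac52\sqrt{L\theta r^\star}\sqrt{\frac{2L}d}\le4L\sqrt{\frac{\theta r^\star}d}=\frac14\sqrt{\frac{r^\star}{d\ell}}.\qquad∎$$

**Lemma B.3.** *After a quiet epoch, $\sigma_{r-r^\star+1}(M_L)\le\xi^2/2$.*

*Proof.* Let $i=1152Kr^\star\le k$. Separating $W$ from the rest of $R_{L-1}$ and using (4) and (6), we get
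$$\sigma_i(R_{L-1})\le\|W\|+\frac{s_{L-1}+\frac12\|\mathcal B(M_{L-1}-M^\star)\|}{\sqrt i}\le\frac18+3\sqrt{\frac{2Kr^\star}i}=\frac14.$$
Let $\mathcal C$ be the subspace of all $v\in\mathbb R^r$ that satisfy three conditions:

1. $X_0v\in\mathcal V_{r^\star}$.
2. $X_{L-1}v$ is orthogonal to the right singular vectors of $R_{L-1}$ with singular value above $1/4$.
3. $v$ is orthogonal to the top $r^\star$ right singular vectors of $X_0$.

Its codimension is at most $r^\star/2+i+r^\star\le r-r^\star$.

Take a unit vector $v\in\mathcal C$ and put $z_0=X_0v$. By (15), $z_t=X_tv$. Condition 3 and (7) give $\|z_0\|\le\sqrt N$. Condition 2 gives $q_{L-1}\le1/4$. Condition 1 and Lemma B.2 then give $q_t\le1/2$ for all $t$. Hence $\|X_tv\|\le2^{-t}\sqrt N$.

Let $\Pi$ be the orthogonal projector onto $\mathcal C$. Then
$$M_L=X_{L-1}(I-\Pi)X_L^T+X_{L-1}\Pi X_L^T.$$
The first term has rank at most $r-r^\star$. The second has norm at most $2^{1-2L}N\le\xi^2/2$. ∎

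### B.3 A Quiet Epoch with Free Columns Certifies Small Error

**Lemma B.4.** *There is a constant $K_0$, depending on $\delta$ but not on $K$, with the following property. Suppose the last $r^\star$ diagonal entries of $\Sigma$ are at most $\xi^2$. Then, outside an event of probability at most $1/N$, either the epoch is not quiet or $\Psi(U^\circ,V^\circ)\le K_0r^\star$.*

*Proof.* Let $Z$ consist of the last $r^\star$ columns of $X_0$. Then $\|Z\|\le\xi+\xi N/2\le\xi N$. The entries of $Z$ are independent, and each has density at most $1/\xi$.

*Step 1: the random event.* We claim that, with probability at least $1-1/N$,
$$\sigma_p(\bar TZ)\ge\xi N^{-5}\sigma_p(\bar T)\qquad\text{for all }p\le r^\star.\tag{17}$$
Fix $p$. Let $Q$ hold the top $p$ right singular vectors of the deterministic matrix $\bar T$, and let $Y$ consist of the first $p$ columns of $Q^TZ$. Then $\sigma_p(\bar TZ)\ge\sigma_p(\bar T)\sigma_p(Y)$.

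We use the distance-to-span argument (see Rudelson and Vershynin, 2008). If $\sigma_p(Y)<\xi N^{-5}$, then some column of $Y$ lies within $\sqrt p\,\xi N^{-5}$ of the span of the others. Fix a column, condition on the others, and choose a unit vector $w$ orthogonal to them. The unit vector $Qw$ has an entry of modulus at least $n^{-1/2}$. So the inner product of $w$ with the fixed column has density at most $\sqrt n/\xi$.

The probability for this column is thus at most $2\sqrt{pn}\,N^{-5}$. A union bound over the columns and over $p$ gives at most $2N^{-2}\le1/N$, which proves the claim.

*Step 2: the singular values of $R_0$.* The rest of the proof is deterministic. Assume that (17) holds and that the epoch is quiet. We claim that
$$\sigma_d(R_0)\le\max\Big\{8,\sqrt{r^\star/(d\ell)}\Big\}\qquad\text{for all }d\le r^\star.\tag{18}$$
Suppose that $g=\sigma_d(R_0)$ violates (18). By Lemma B.2, every $z_0\in\mathcal V_d$ then satisfies $q_{t'}\ge q_t-g/4$ for $t\le t'$. Put $p=d-\operatorname{codim}\mathcal V_d$, so that $p>\operatorname{codim}\mathcal V_d$.

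The top $d$ right singular vectors of $R_0$ span a space that meets $\mathcal V_d$ in dimension at least $p$. A nonzero vector in this intersection has $q_0\ge g$, and hence $q_t\ge3g/4$ for all $t$. Therefore
$$\sigma_p(T)\ge x:=(3g/4)^h\ge1.$$
Lemma B.1 and (17) give
$$\sigma_p(TZ)\ge\xi N^{-5}(x-N^{-7})-N^{-7}\xi N\ge\xi N^{-6}x.$$

Since $p>\operatorname{codim}\mathcal V_d$, the span of the top $p$ right singular vectors of $TZ$ contains a unit vector $v$ with $Zv\in\mathcal V_d$. Take $z_0=Zv$. Then $\|z_0\|\le\xi N$ and $\|z_h\|\ge\xi N^{-6}x$. So some $t<h$ has
$$q_t\ge\tfrac34g\,N^{-7/h}=\tfrac34g\,e^{-7/18}\ge g/2.$$
All later ratios are at least $g/4>2$. By (13),
$$\|z_L\|\ge2^{L-h}\xi N^{-6}>N.$$

On the other hand, (15) gives $z_t=X_t\tilde v$, where $\tilde v$ is $v$ preceded by $r-r^\star$ zeros. Hence
$$\|z_L\|\le\|z_0\|+\|X_L-X_0\|\le1+\sum_ts_t\le1+\sqrt{L\theta r^\star}\le N.$$
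This contradiction proves (18).

*Step 3: conclusion.* Since $N\ge3r^\star$, we have $\sum_{d\le r^\star}1/d\le\ell$. So (18) gives $\|R_0\|_{(r^\star)}^2\le65r^\star$. Lemma B.1 and quietness give $\bar s_0\le3\sqrt{r^\star}$. Therefore
$$\|\bar G_0\|_{(r^\star)}\le\|\bar R_0\|_{(r^\star)}+\bar s_0\le\sqrt{65r^\star}+1+3\sqrt{r^\star}\le13\sqrt{r^\star}.$$
Now apply (12) at the balanced admissible point $(U^\circ,V^\circ)$. The constant in (12) does not involve $K$. ∎

### B.4 Completing the Induction

We return to the original scale. By (9) and $r_0\le3r^\star$, we may enlarge $K_0$ to an integer, still depending only on $\delta$, such that $\psi_0\le K_0$. Set $K=K_0+1$. Since $\theta$ is an absolute constant times $\ell^{-5}$, we can choose $c\le1/2$ so that $2K(\beta^{-4}-1)\le\theta/16$.

Suppose that $\eta_j\ge\nu$ and $\psi_j\le K$. We follow the normalized potential through epoch $j$.

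- The perturbation raises it by at most $\theta/16$, by (14).
- The half-steps do not raise it, and they lower it by at least $\theta/4$ if the epoch is not quiet, by Lemma A.2.
- The change of level raises it by at most $\theta/16$, by (8).
- Balancing does not raise it.

Thus
$$\psi_{j+1}\le\begin{cases}\psi_j+\theta/8&\text{if epoch }j\text{ is quiet},\\ \psi_j-\theta/8&\text{otherwise.}\end{cases}\tag{19}$$

Whether Lemma B.4 applies to an epoch is determined before its perturbation is drawn. By a union bound, with probability at least $1-J/N$, its exceptional event occurs in none of the first $J$ epochs. On this event we show by induction that $\psi_j\le K$ for all $j\le J$ with $\eta_j\ge\nu$.

The cases $j=0,1$ follow from $\psi_0\le K_0$ and (19). Assume the claim up to some $j\ge1$.

If one of the epochs $j-1$ and $j$ is not quiet, then (19) gives $\psi_{j+1}\le\psi_{j-1}\le K$.

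If both are quiet, Lemma B.3 applied to epoch $j-1$ gives
$$\sigma_{r-r^\star+1}(M^{(j)})\le\xi^2\eta_{j-1}/2\le\xi^2\eta_j.$$
So Lemma B.4 applies to epoch $j$ and gives $\psi_j\le K_0$. Then $\psi_{j+1}\le K_0+\theta/8\le K$.

This completes the induction. Each of these iterates is admissible, and Lemma A.1 turns $\psi_j\le K$ into the bound of Theorem 2.1. ∎

## C Proof of Corollary 2.3

Put $\omega=\sigma\sqrt{n/m}$. For fixed unit vectors $u$ and $v$, the variable $\frac1m\sum_i\varepsilon_iu^TA_iv$ is centered Gaussian with variance at most $2\sigma^2/m$, by RIP. The two unit spheres have $1/4$-nets whose product has at most $9^n$ elements, and $\nu$ is at most twice the maximum of these variables over that product. Hence
$$\Pr(\nu>8\omega)\le9^ne^{-4n}\le e^{-n}.$$
By the chi-square Chernoff bounds, $\sigma/2\le\|\varepsilon\|/\sqrt m\le2\sigma$ with probability at least $1-2e^{-m/4}$. We work on these two events and, for the global method, on the event of Theorem 2.1.

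Rule (2) is a $\beta$-schedule, and $\eta_0\ge\nu$. Suppose that $\eta_j\ge\nu$. Either theorem gives $\|\mathcal A(E^{(j)})\|\lesssim\sqrt{r_0}\,\eta_j$. For $C'$ large, it follows that $64\sqrt{n/m}\,\|\mathcal A(E^{(j)})\|\le\eta_j/2$. Since $\hat\sigma_j=\|\mathcal A(E^{(j)})-\varepsilon/\sqrt m\|$, we obtain
$$32\omega-\eta_j/2\le64\,\hat\sigma_j\sqrt{n/m}\le128\omega+\eta_j/2.$$

If (2) lowers the level, then $\eta_j\ge21\omega$, and so $\eta_{j+1}\ge\eta_j/2\ge8\omega\ge\nu$. If it does not, then $\nu\le\eta_{j+1}=\eta_j\le256\omega$. By induction,
$$\nu\le\eta_j\le\max\{\beta^j\eta_0,\,256\omega\}.$$
Substituting this into the conclusion of the relevant theorem, and using $r^\star\le r_0$ and $\eta_j\le\eta_0$, proves the corollary. ∎
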